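# Asymptotic rank of convex domains and bounded convex models of tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflug and Zwonek found obstructions to Gromov hyperbolicity of the Kobayashi distance on convex tube domains. Zimmer later characterized hyperbolicity for tubes and for bounded convex domains. We determine the full asymptotic rank of every Kobayashi hyperbolic convex domain, with no assumption of boundedness or regularity. Gromov hyperbolicity is the case of rank one. We also prove Zimmer's conjecture that a tube with bounded convex base is biholomorphic to a bounded convex domain only if it is biholomorphic to the polydisc.

## 1. Introduction

Write $K_D$ for the Kobayashi distance of $D$, and $T_\Omega=\Omega+i\mathbb R^n$. A convex domain in $\mathbb C^n$ (respectively $\mathbb R^n$) is *proper* if it contains no complex (respectively real) affine line. An *affine limit* of such a domain is a proper convex domain that is a local Hausdorff limit of its images under complex (respectively real) affine automorphisms.

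### Previous results

Pflug and Zwonek [PZ] proved that a convex domain is not Gromov hyperbolic if one of its tangent cones is not. They deduced that if $\Omega\subset\mathbb R^2$ is proper and convex and $T_\Omega$ is Gromov hyperbolic, then $\Omega$ is strictly convex with $C^1$ boundary. The strongest later results in this direction known to me are Zimmer's.

* A **bounded** convex domain is Gromov hyperbolic if and only if no affine limit has an analytic disc in its boundary [Z2, Theorem 1.5]. This criterion fails for general unbounded domains [Z3].
* For $n\ge2$ and $\Omega$ proper and convex, $T_\Omega$ is Gromov hyperbolic if and only if $\Omega$ is unbounded and its Hilbert metric is Gromov hyperbolic [Z2, Corollary 1.13].
* If $n\ge 2$, $\Omega$ is bounded and convex, and its Hilbert metric is Gromov hyperbolic, then $T_\Omega$ is not biholomorphic to a bounded convex domain [Z3, Theorem 1.1]. This answered a question raised in [PZ]. Zimmer conjectured in [Z3] that the polydisc is, up to biholomorphism, the only tube with bounded convex base that has a bounded convex model.

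Wang and Zimmer [WZ] approach hyperbolicity through isoperimetric inequalities. For Hilbert metrics, Islam and Rago [IR] bound the asymptotic rank below by the dimension of properly embedded simplices.

### New results

The *asymptotic rank* $\operatorname{asrk}X$ of a metric space is the supremum of the $k$ for which the unit ball of some $k$-dimensional normed space is a Gromov–Hausdorff limit of sets $R_\nu^{-1}X_\nu$, with $X_\nu\subset X$ and $R_\nu\to\infty$. It is equivalent to require only that such a limit contain a bi-Lipschitz image of a $k$-cube [W, Definition 1.1 and Proposition 3.1]. The rank is a quasi-isometry invariant.

Put $H=\{\operatorname{Re}\zeta>0\}$ and $\Sigma_a=\{|\operatorname{Re}\zeta|<a\}$. A *sector* is a nonempty open convex cone in $H$ with vertex $0$. A proper convex domain $D'\subset\mathbb C^n$ has *type $(m,b)$* if, in suitable complex affine coordinates,
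$$
S_1\times\dots\times S_m\times\Sigma_\varepsilon^{\,b}\times\{0\}\ \subset\ D'\ \subset\ H^m\times\Sigma_1^{\,b}\times\mathbb C^{n-m-b}\tag{1}
$$
for some sectors $S_j$ and some $\varepsilon>0$. A domain may have several types.

**Theorem A.** *Let $D\subset\mathbb C^n$ be a proper convex domain and $k\ge1$. The following are equivalent, all distances being Kobayashi distances.*

(a) $\operatorname{asrk}D\ge k$.

(b) *Some affine limit of $D$ has type $(m,b)$ with $m+b=k$.*

(c) *Some affine limit of $D$ contains a bi-Lipschitz copy of $\mathbb R^k$.*

(d) *The cubes $[-R,R]^k$ embed in $D$ with a bi-Lipschitz constant independent of $R$.*

*Moreover, $D$ is Gromov hyperbolic if and only if these conditions fail for $k=2$.*

This is an analogue of Kleiner's theorem on flats in cocompact spaces with convex distance function [K]. Affine rescaling replaces the cocompact group.

**Corollary B.** *Let $\Omega\subset\mathbb R^n$ be a proper convex domain. Then $\operatorname{asrk}T_\Omega$ is the largest number $m+b$ for which some affine limit $\Omega'$ of $\Omega$ satisfies, for some $\varepsilon>0$,*
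$$
(0,\infty)^m\times(-\varepsilon,\varepsilon)^b\times\{0\}\subset\Omega'\subset(0,\infty)^m\times(-1,1)^b\times\mathbb R^{n-m-b}.\tag{2}
$$

The corners used in [PZ] are the case $(m,b)=(n,0)$, and Zimmer's tube theorem says when the rank is $1$. Beyond rank one, the Hilbert geometry of an unbounded base no longer determines the answer. For example, $\mathbb B^{n-1}\times(0,\infty)$ is projectively equivalent to the Lorentz cone. Its tube has rank $n$, whereas the tube over the Lorentz cone is a symmetric domain of rank $2$.

**Corollary C.** *Let $D\subset\mathbb C^n$ be a proper convex domain, bounded or not.*

1. *$D$ is Gromov hyperbolic if and only if no affine limit has a complex affine disc in its boundary and no affine limit has type $(0,2)$.*
2. *$\operatorname{asrk}D\le n$. Equality holds if and only if some affine limit is $S_1\times\dots\times S_m\times T_B$, where $0\le m\le n$, the $S_j$ are sectors and $B\subset\mathbb R^{n-m}$ is bounded.*

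Our second theorem proves Zimmer's conjecture.

**Theorem D.** *Let $B\subset\mathbb R^n$ be a bounded convex domain. Then $T_B$ is biholomorphic to a bounded convex domain if and only if $B$ is a parallelepiped. In that case $T_B$ is biholomorphic to $\mathbb D^n$.*

Both proofs rest on taking Euclidean averages inside a convex domain.

### Quoted facts

Let $D$ be a proper convex domain, $\kappa_D$ its infinitesimal Kobayashi metric, and
$$\|v\|_z=\inf\{1/r:\ z+r\mathbb Dv\subset D\}.$$
The first two facts are collected in [Z2, §§2–3] and [Z3, §2].

**(F1)** (Barth, Graham.) The space $(D,K_D)$ is geodesic, its closed balls are compact, and $\frac12\|v\|_z\le\kappa_D(z;v)\le\|v\|_z$.

**(F2)** (Frankel.) Given $o_\nu\in D$, there are affine automorphisms $A_\nu$ such that, along a subsequence, $A_\nu D\to D'$ with $D'$ proper and $A_\nu o_\nu\to o'\in D'$. Whenever proper convex domains $D_\nu$ converge to a proper convex domain $D'$, compact subsets of $D'$ eventually lie in $D_\nu$, limits of points of $D_\nu$ lie in $\overline{D'}$, and $K_{D_\nu}\to K_{D'}$ locally uniformly. By their definition, the norms $\|v\|_z$ then also converge locally uniformly.

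**(F3)** [W, Corollary 1.3] A geodesic space with a quadratic isoperimetric inequality for curves is Gromov hyperbolic if and only if its asymptotic rank is at most $1$.

**(F4)** [Z1, Theorem 1.6] A proper convex domain with a complex affine disc in its boundary is not Gromov hyperbolic.

**(F5)** [Z2, Lemma 19.6] The affine limits of $T_\Omega$ are the complex affine images of the tubes over affine limits of $\Omega$.

Facts (F4) and (F5) are used only for the corollaries.

## 2. Averaging

Let $\mathcal A$ be the set of complex affine functions $\ell$ with $\operatorname{Re}\ell>0$ on $D$. We write $\ell'$ for the linear part and always put $f=\operatorname{Re}\ell$ and $f_j=\operatorname{Re}\ell_j$. "For all $f$" means for all $\ell\in\mathcal A$. Since $D=\bigcap\{f>0\}$,
$$\|v\|_z=\sup_{\ell\in\mathcal A}\frac{|\ell'(v)|}{f(z)}.$$

Let $d$ be the length distance of this continuous family of norms. By (F1), $K_D\le d\le2K_D$, so we may work with $d$, which is also geodesic. A curve $\gamma$ is $\Lambda$-Lipschitz for $d$ exactly when it is absolutely continuous and, almost everywhere,
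$$|\ell'(\dot\gamma)|\le\Lambda f(\gamma)\quad\text{for all }\ell\in\mathcal A.\tag{3}$$
In particular every $\log f$ is $1$-Lipschitz. Integrating (3) along a geodesic gives
$$\|w-z\|_z\le e^{d(z,w)}.\tag{4}$$

The analogue of the next lemma for $K_D$ is classical.

**Lemma 1.** *If $g,h:Y\to D$ are continuous on a compact space $Y$ and $\mu$ is a probability measure on $Y$, then*
$$d\Big(\int g\,d\mu,\int h\,d\mu\Big)\le\max_Y d(g,h).$$
*In particular, $d$-balls are convex.*

*Proof.* Condition (3) is preserved by convex combinations of curves. For finitely supported $\mu$, average geodesics from $g(y)$ to $h(y)$ parametrized on $[0,1]$. The general case follows by approximation. ∎

**Lemma 2.** *For $j\ge1$, every $\Lambda$-Lipschitz map $g:\mathbb S^j\to(D,d)$ extends to a $C\Lambda$-Lipschitz map of the closed unit ball, where $C$ is an absolute constant.*

*Proof.* Use the spherical distance on $\mathbb S^j$. Let $\Phi(x,t)$ be the mean of $g$ over the cap of centre $x$ and radius $t\in[0,\pi]$, with $\Phi(x,0)=g(x)$. Some rotation takes $x$ to $x'$ and moves no point further than $x$. By Lemma 1, $\Phi$ is therefore $\Lambda$-Lipschitz in $x$.

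Put $V(t)=\int_0^t\sin^{j-1}s\,ds$ and $\theta(a,t)=V^{-1}(aV(t))\le t$ for $a\in[0,1]$. Then $\Phi(x,t)$ is the mean of $g(x\cos\theta+\xi\sin\theta)$ over $a\in[0,1]$ and unit vectors $\xi\perp x$. The function
$$\frac{V(t)}{V'(t)}=\int_0^t(\cos s-\cot t\,\sin s)^{j-1}ds$$
increases on $(0,\pi)$. Hence
$$0\le\partial_t\theta=\frac{V(\theta)/V'(\theta)}{V(t)/V'(t)}\le1.$$
By Lemma 1, $\Phi$ is $\Lambda$-Lipschitz in $t$. Since $\Phi(\cdot,\pi)$ is constant, $rx\mapsto\Phi(x,\min\{\pi,2\pi(1-r)\})$ is the required extension. ∎

**Lemma 3.** *Let $z,w,w',p\in D$, and suppose that $f(w),f(w')\ge\frac12f(z)$ for all $f$. Then*
$$d(w,w')\le2d(z,p)+2\|w-w'\|_p.$$

*Proof.* The map $A(x)=w+\frac12(x-z)$ satisfies $f\circ A\ge\frac12f$ for all $f$. So it is a $1$-Lipschitz self-map of $D$, and $d(w,w+\frac12(p-z))\le d(z,p)$. The same holds for $w'$. On the segment from $w+\frac12(p-z)$ to $w'+\frac12(p-z)$ we have $f\ge\frac12f(p)$. Its length is thus at most $2\|w-w'\|_p$. ∎

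## 3. Proof that (a) implies (b)

In this section objects depend on an index $\nu\to\infty$, which we usually suppress. We pass to subsequences freely, and assertions are meant for large $\nu$. Constants $c,C>0$ do not depend on $\nu$. We use the maximum norm on $\mathbb R^k$ and put $Q_R=[-R,R]^k$.

A *flat* is a sequence of triples $(R,\phi,u)$, where $R\to\infty$, the maps $\phi:Q_R\to D$ and $u:D\to\mathbb R^k$ are uniformly Lipschitz, and
$$\sup_{t\in Q_R}|u(\phi(t))-t|=o(R).$$
It has *$m$ logarithmic coordinates* if $u_j=\log f_j$ with $\ell_j\in\mathcal A$ for $j\le m$. Adding constants to $u$ preserves this form, so we may always assume $u(\phi(0))=0$.

**Lemma 4.** *Let $r\to\infty$, and let $\psi:Q_r\to D$ and $u:D\to\mathbb R^k$ be uniformly Lipschitz. Suppose that*
$$g_\nu(t)=r^{-1}\big(u(\psi(rt))-u(\psi(0))\big)$$
*converges uniformly on $Q_1$ to a map $g$ with invertible differential $M$ at an interior point $a$. Then $\phi(t)=\psi(ra+M^{-1}t)$ and $u-u(\phi(0))$ form a flat, for suitable $R=o(r)$.*

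*Proof.* Take $R=\delta r$, with $\delta\to0$ so slowly that $R\to\infty$ and $\|g_\nu-g\|_\infty=o(\delta)$. Uniformly on $Q_R$,
$$u(\phi(t))-u(\phi(0))=r\big(g(a+M^{-1}t/r)-g(a)\big)+o(R)=t+o(R).\qquad∎$$

### Step 1. A flat exists

By (a), there are $R\to\infty$ and maps $\phi_0:Q_R\to D$ with
$$C^{-1}|s-t|-o(R)\le d(\phi_0(s),\phi_0(t))\le C|s-t|+o(R).$$
Subdivide $Q_R$ by a cubical grid whose mesh is $o(R)$ but much larger than these errors. On its vertices $\phi_0$ is uniformly bi-Lipschitz.

Extend this restriction over the edges by geodesics, and then over the higher faces by Lemma 2. This gives a uniformly Lipschitz map $\phi$. Extend the inverse of the restriction coordinatewise to a uniformly Lipschitz map $u:D\to\mathbb R^k$, by McShane's extension. Then $(R,\phi,u)$ is a flat.

### Step 2. Maximizing the number of logarithmic coordinates

Choose a flat with the largest possible number $m$ of logarithmic coordinates. Put $b=k-m$ and write $t=(s,y)\in\mathbb R^m\times\mathbb R^b$. We claim that
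$$\eta:=\sup\big\{|\log f(\phi(s,y))-\log f(\phi(s,y'))|:\ \ell\in\mathcal A,\ (s,y),(s,y')\in Q_R\big\}=o(R).$$

Otherwise there are functions $f$ for which $R^{-1}\big(\log f(\phi(Rt))-\log f(\phi(0))\big)$ subconverges to a Lipschitz function $h$ on $Q_1$ that is not independent of $y$. By Rademacher's theorem, after permuting the $y$-coordinates, $h$ is differentiable with $\partial_{m+1}h\ne0$ at some interior point. Replace $u_{m+1}$ by $\log f$ and apply Lemma 4. This produces a flat with $m+1$ logarithmic coordinates, a contradiction.

### Step 3. Improving $o(R)$ to $o(1)$

We construct a flat with $m$ logarithmic coordinates such that
$$f(\phi(0,y))/f(\phi(0))\to1\quad\text{uniformly in }f\text{ and }|y|\le R.\tag{5}$$
Assume $b\ge1$, since otherwise there is nothing to prove. We use an exponential kernel, as in the tempering argument of Pesin theory.

Put
$$\alpha=\big((\eta+\log R)/R\big)^{1/3}\to0,\qquad\rho=\alpha R,$$
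so that $\alpha\rho=(\eta+\log R)/\alpha$. Let $\vartheta$ be the probability density on $\mathbb R^b$ proportional to $e^{-\alpha|x|}\mathbf 1_{|x|\le\rho}$. Its normalizing factor is at most $1$. On $Q_{R/2}$ define
$$\psi(s,y)=\int\phi(s,y+x)\,\vartheta(x)\,dx.$$
By Lemma 1, $\psi$ is uniformly Lipschitz and $d(\psi,\phi)=O(\rho)=o(R)$.

Choose $r\sim\alpha^{-1/2}$ with $R/(2r)$ an integer. This is possible since $\alpha\ge R^{-1/3}$. Let $|h|\le2r$. Then $\vartheta(x-h)\le e^{2\alpha r}\vartheta(x)$ for $|x|\le\rho$, and $\vartheta(x-h)\le e^{2\alpha r-\alpha\rho}$ for $|x|>\rho$. The support of $\vartheta$ has volume at most $R^b$, and $f(\phi(s,y'))\le e^\eta f(\psi(s,y))$ for all $y'$. So, whenever both points lie in $Q_{R/2}$,
$$\frac{f(\psi(s,y+h))}{f(\psi(s,y))}\le e^{2\alpha r}\big(1+R^be^{\eta-\alpha\rho}\big)=1+o(1).\tag{6}$$
By symmetry, this ratio tends to $1$ uniformly.

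We now pass to the smaller scale $r$. Since $u\circ\psi=\mathrm{id}+o(R)$, Brouwer's theorem gives $u(\psi(Q_{R/2}))\supset Q_{R/4}$. Tile $Q_{R/2}$ by cubes of side $2r$. Some tile $Q'$ satisfies $\operatorname{vol}u(\psi(Q'))\ge2^{-k}\operatorname{vol}Q'$. Translate this tile to $Q_r$, and let $g$ be a subsequential limit of the maps $g_\nu$ in Lemma 4.

Every neighbourhood of the compact set $g(Q_1)$ eventually contains $g_\nu(Q_1)$, so $g(Q_1)$ has positive volume. By the area formula, $g$ has an invertible differential $M$ at some interior point. By (6), the first $m$ components of $g$ do not depend on $y$. Hence $M$, and therefore $M^{-1}$, preserves $\{0\}\times\mathbb R^b$. The flat given by Lemma 4 now satisfies (5), by (6).

From now on $(R,\phi,u)$ is this flat, and $\Lambda\ge1$ is a Lipschitz bound for $\phi$ and $u$. Put
$$z=\phi(0),\qquad E=1+\sup_{Q_R}|u(\phi(t))-t|,\qquad L=\sqrt{ER}.$$
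Thus $E=o(L)$ and $L=o(R)$. Let $\mathcal B$ be the closed $d$-ball of radius $2\Lambda L$ about $z$. It is a convex body in $\mathbb R^{2n}$. Let $p$ be its centroid. Minkowski's inclusion $p-\frac1{2n}(\mathcal B-p)\subset\mathcal B$ gives
$$f\le(2n+1)f(p)\ \text{ on }\mathcal B,\quad\text{for all }f.\tag{7}$$

### Step 4. The strips

For $y\in\mathbb R^b$ with $|y|=1$, put
$$W(y)=R^{-1}\big(\phi(0,Ry)-\phi(0,-Ry)\big).$$
This map is odd and continuous. By (3) and (5), for all $\ell\in\mathcal A$,
$$|\ell'(W(y))|\le3\Lambda f(z),\qquad|\operatorname{Re}\ell'(W(y))|\le f(z)/R.\tag{8}$$
By (5) and Lemma 3,
$$(2R-2E)/\Lambda\le d\big(\phi(0,Ry),\phi(0,-Ry)\big)\le4\Lambda L+2R\|W(y)\|_p.$$
Hence $\|W(y)\|_p\ge1/(2\Lambda)$.

For $j=m+1,\dots,k$ in turn, make two choices. First, by the Borsuk–Ulam theorem, choose a unit vector $y_j$ with
$$\operatorname{Im}\ell_l'(W(y_j))=0\qquad(m<l<j);$$
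these are fewer than $b$ odd equations. Second, choose $\ell_j\in\mathcal A$ with $f_j(p)=1/(2n+1)$ and $|\ell_j'(W(y_j))|\ge c$. By (7),
$$0<f_j\le1\ \text{ on }\mathcal B\qquad(j>m).\tag{9}$$

By (8) and (9), the matrix $\big(\ell_l'(W(y_j))\big)_{l,j>m}$ is bounded and its real part tends to $0$. Its imaginary part is triangular, with diagonal bounded away from $0$, and so has bounded inverse. Taking bounded real linear combinations of the vectors $iW(y_l)$, we obtain $v_{m+1},\dots,v_k$ with
$$\ell_l'(v_j)\to\delta_{lj}\quad(l,j>m),\qquad|\ell'(v_j)|\le C_0f(z),\qquad|\operatorname{Im}\ell'(v_j)|\le C_0f(z)/R\tag{10}$$
for all $\ell\in\mathcal A$ and some constant $C_0$. Evaluating each $f$ at $z+\zeta v_j$ shows that
$$z+\zeta v_j\in D\quad\text{if }j>m,\ \ |\operatorname{Re}\zeta|<\frac1{2C_0},\ \ |\operatorname{Im}\zeta|<\frac R{2C_0}.\tag{11}$$

### Step 5. The sectors

For $j\le m$ we have $u_j=\log f_j$ and $f_j(z)=1$. Adding an imaginary constant, we assume $\ell_j(z)=1$. Let $\mu$ be the probability measure on $[0,L]$ whose density $\omega$ is proportional to $e^{-t/2}$. Then $\omega(t)\ge\frac12e^{-t/2}$ and $\mu([t,L])\le2\omega(t)$. Put
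$$\gamma_j(t)=\phi(te_j),\qquad q_j=\int\gamma_j\,d\mu,\qquad v_j=(q_j-z)/L.$$

By Lemma 1, $d(z,q_j)\le\Lambda L$. Since $q_j-z=\int_0^L\dot\gamma_j(t)\,\mu([t,L])\,dt$, inequality (3) gives
$$|\ell'(q_j-z)|\le2\Lambda f(q_j)\quad\text{for all }\ell\in\mathcal A.\tag{12}$$
For $0<x\le1$ and real $x'$, it follows that
$$f\big(z+(x+ix')(q_j-z)\big)\ge(x-2\Lambda|x'|)f(q_j).$$
With $S=\{\zeta:2\Lambda|\operatorname{Im}\zeta|<\operatorname{Re}\zeta\}$, we conclude that
$$z+\zeta v_j\in D\quad\text{if }j\le m,\ \ \zeta\in S,\ \ \operatorname{Re}\zeta\le L.\tag{13}$$

For $l,j\le m$ we have $|\log f_l(\gamma_j(t))-\delta_{lj}t|\le E$. Hence
$$f_j(q_j)\ge e^{-E}(e^{L/2}-1),\qquad f_l(q_j)\le e^E\quad(l\ne j).\tag{14}$$
In particular $a_j:=\ell_j'(q_j-z)$ satisfies $|a_j|\ge f_j(q_j)-1\ge e^{L/3}$.

### Step 6. The limit

Define complex affine maps $\sigma:\mathbb C^k\to\mathbb C^n$ and $\lambda:\mathbb C^n\to\mathbb C^k$ by
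$$\sigma(\zeta)=z+\sum_{j=1}^k\zeta_jv_j,\qquad\lambda_l=\begin{cases}L\ell_l/a_l,&l\le m,\\ \ell_l-\ell_l(z),&l>m.\end{cases}$$
Then $\lambda\circ\sigma\to\mathrm{id}$. Indeed $\lambda(z)\to0$, and the entries $\lambda_l'(v_j)$ behave as follows.

* For $l,j\le m$, they equal $1$ if $l=j$ and are $O(e^{E-L/3})$ otherwise, by (12) and (14).
* For $l\le m<j$, they are $O(Le^{-L/3})$, by (10).
* For $j\le m<l$, they are $O(1/L)$, by (9) and (12).
* For $l,j>m$, they tend to $\delta_{lj}$, by (10).

Put $P=S^m\times\Sigma_\varepsilon^b$ with $\varepsilon=1/(2kC_0)$. Since $\sigma(\zeta)=\frac1k\sum_j(z+k\zeta_jv_j)$, statements (11) and (13) show that $\sigma$ eventually maps each compact subset of $P$ into $D$.

Let $\zeta^0=(1,\dots,1,0,\dots,0)\in P$, with $m$ ones, and let $o=\sigma(\zeta^0)$. This point is a convex combination of $z,q_1,\dots,q_m$, so $d(z,o)\le\Lambda L$. By (F2), choose affine automorphisms $A$ with $AD\to D'$ and $Ao\to o'\in D'$.

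The map $\sigma$ sends a fixed neighbourhood of $\zeta^0$ into $D$, so the numbers $\|v_j\|_o$ are bounded. Also $\lambda(o)\to\zeta^0$, and
$$|\lambda_l'(v)|\le|\lambda_l(o)|\,\|v\|_o\quad(l\le m),\qquad|\lambda_l'(v)|\le\|v\|_o\quad(l>m).$$
The norms of $AD$ at $Ao$ converge to a norm. Therefore $A\sigma$ and $\lambda A^{-1}$ subconverge to affine maps $\sigma_\infty$ and $\lambda_\infty$, with $\lambda_\infty\sigma_\infty=\mathrm{id}$.

We have $\sigma_\infty(P)\subset\overline{D'}$ and $\sigma_\infty(\zeta^0)\in D'$. Since $P$ is open and $D'$ is convex, $\sigma_\infty(P)\subset D'$.

Let $x\in D'$. Eventually $A^{-1}x$ lies in $D$, at bounded distance from $o$, and hence in $\mathcal B$. By (9), $|\operatorname{Re}\lambda_{\infty,l}(x)|\le1$ for $l>m$. For $l\le m$ we have $\operatorname{Re}(\omega_l\lambda_{\infty,l}(x))\ge0$, where $\omega_l=\lim a_l/|a_l|$. These inequalities are strict because $\lambda_\infty$ is an open map.

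Use the affine coordinates
$$x\mapsto\big(\lambda_\infty(x),\,x-\sigma_\infty\lambda_\infty(x)\big)\in\mathbb C^k\times\ker\lambda_\infty',$$
and multiply the $l$-th coordinate by $\omega_l$ for $l\le m$. This gives (1) and proves (b). ∎

## 4. The remaining implications and the corollaries

**(b) implies (c).** Assume (1), and choose $\xi_j\in S_j$ with $|\xi_j|=1$. The map
$$(s,y)\mapsto(e^{s_1}\xi_1,\dots,e^{s_m}\xi_m,iy,0)$$
is Lipschitz from $\mathbb R^k$ into the product on the left of (1), and hence into $D'$. It has the left inverse
$$(\log|z_1|,\dots,\log|z_m|,\operatorname{Im}z_{m+1},\dots,\operatorname{Im}z_k),$$
which is Lipschitz on $H^m\times\Sigma_1^b$, and hence on $D'$.

**(c) implies (d).** Let $A_\nu D\to D'$, and let $Y\subset D'$ be compact. For large $\nu$, the norms of $A_\nu D$ and $D'$ agree within a factor $2$ on the closed $d$-neighbourhood of $Y$ of radius $\operatorname{diam}Y$, by (F2). Their length distances then agree within a factor $2$ on $Y$. Apply this to the image of $Q_R$.

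**(d) implies (a).** The rescaled images of $Q_R$ subconverge to a bi-Lipschitz image of $Q_1$.

Finally, Lemma 2 with $j=1$ fills every loop of length $l$ by an $O(l)$-Lipschitz disc. This gives a quadratic isoperimetric inequality, so (F3) yields the last assertion of Theorem A. ∎

**Proof of Corollary B.** If (2) holds, then $T_{\Omega'}$ has type $(m,b)$. Conversely, by Theorem A and (F5), it suffices to obtain (2) from a tube $T_{\Omega'}$ of type $(m,b)$.

Let $\lambda$ and $\sigma$ be the affine projection and section given by (1), and let $k=m+b$. Each $\operatorname{Re}\lambda_j$ is bounded below on $T_{\Omega'}$, so $\operatorname{Re}\lambda(x+iy)=\pi(x)$ for a real affine map $\pi$. Choose $\xi_j\in S_j$ with $\operatorname{Re}\xi_j=1$, and put
$$\iota(x)=\operatorname{Re}\sigma(x_1\xi_1,\dots,x_m\xi_m,x_{m+1},\dots,x_k).$$
Then $\pi\iota=\mathrm{id}$. Moreover $\iota$ maps $(0,\infty)^m\times(-\varepsilon,\varepsilon)^b$ into $\Omega'$, and $\pi$ maps $\Omega'$ into $(0,\infty)^m\times(-1,1)^b$. So an affine image of $\Omega'$ satisfies (2). ∎

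**Proof of Corollary C.** (1) By (F2) and the four-point definition, Gromov hyperbolicity passes to affine limits. The stated conditions are thus necessary, by (F4) and Theorem A. They are sufficient by Theorem A, because a domain of type $(2,0)$ or $(1,1)$ has a boundary disc in $\{z_1=0\}$.

(2) The inequality and the sufficiency follow from Theorem A. For necessity, let $D'$ be an affine limit of type $(m,n-m)$. If $m=0$, then $D'$ contains $i\mathbb R^n$, so by convexity it is a tube, and its base is bounded.

If $m\ge1$, let $S$ be the interior of $\{\zeta:D'+\mathbb R_+\zeta e_1\subset D'\}$. It is a sector containing $S_1$. Let $D''$ be the projection of $D'$ to the last $n-1$ coordinates. It has type $(m-1,n-m)$.

As $N\to\infty$, the domains $\{(z_1/N,z'):(z_1,z')\in D'\}$ converge to $S\times D''$. Indeed, if $(w,z')$ is a limit of their points, then $z'\in\overline{D''}$ and $we_1$ is a recession direction of $D'$. Conversely, if $w\in S$ and $(w_0,z')\in D'$, then $Nw-w_0\in S$ for large $N$, so $(Nw,z')\in D'$. Now induct on $m$, using that affine limits of affine limits are affine limits. ∎

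## 5. Proof of Theorem D

A tube over a parallelepiped is affinely equivalent to a product of strips, so it is biholomorphic to $\mathbb D^n$.

For the converse, it is convenient to use $T=\mathbb R^n+iB$, with $0\in B$. Here $|\cdot|$ is the Euclidean norm, and $\langle\cdot\rangle_R$ is the mean over $t\in Q_R=[-R,R]^n$. We first show that self-maps of $T$ with bounded displacement are, on average, real translations.

**Lemma 5.** *Let $h:T\to\mathbb C^n$ be holomorphic, with $z+h(z)\in T$ for all $z\in T$. Suppose that $h$ is bounded on $\mathbb R^n+iY$ for each compact $Y\subset B$. Then $\langle|\operatorname{Im}h(z+t)|^2\rangle_R\to0$ for every $z\in T$.*

*Proof.* Put $U=\operatorname{Im}h$, so that $|U|\le\operatorname{diam}B$. A fixed real shift changes the means by $O(1/R)$, so it suffices to treat $z=iy$. All derivatives of $h$ are bounded on the sets $\mathbb R^n+iY$. Also, the mean of a $t$-derivative of a bounded function is $O(1/R)$.

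Since $\partial_{y_j}U=\partial_{t_j}\operatorname{Re}h$, every subsequential limit of $y\mapsto\langle U(t+iy)\rangle_R$ is a constant $c$. It satisfies $B+c\subset\overline B$, so $c=0$ because $B$ is bounded. Thus $\langle U(t+iy)\rangle_R\to0$.

The function $|U|^2$ is plurisubharmonic. So the Hessian of $V_R(y)=\langle|U(t+iy)|^2\rangle_R$ is bounded below by $-O(1/R)$, locally uniformly in $y$. Hence $V=\limsup_RV_R$ is convex on $B$.

Take a weak limit of the distributions of $y+U(t+iy)$, $t\in Q_R$, along a sequence realizing this upper limit. We obtain a probability measure $\mu_y$ on $\overline B$ with barycentre $y$ and
$$V(y)=\int|x-y|^2\,d\mu_y(x).$$
If $y$ tends to an extreme point $y_0$ of $\overline B$, every weak limit of $\mu_y$ has barycentre $y_0$ and so is the point mass at $y_0$. Thus $V(y)\to0$.

Finally, write any $y\in B$ as a finite convex combination $\sum\alpha_jy_j$ of extreme points. Then
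$$0\le V(y)\le\sum\alpha_jV\big((1-s)y_j+sy\big)\to0\qquad(s\downarrow0).\qquad∎$$

Let $F:T\to D$ be a biholomorphism onto a bounded convex domain. Fix a unit vector $e\in\mathbb R^n$. We shall find an interval factor of $B$ whose coordinate does not vanish on $e$.

### Step 1. Rescaling

Following Frankel [F], put
$$F_t(z)=F'(t)^{-1}\big(F(z+t)-F(t)\big),\qquad t\in\mathbb R^n.$$
Each $F_t(T)$ is convex and has the same Kobayashi metric at $0$ as $T$. By (F1) and (4), $|F_t(z)|\le Ce^{2K_T(0,z)}$, so the family is normal.

Every limit $G$ satisfies $G(0)=0$ and $G'(0)=I$, and is injective by Hurwitz's theorem. Its image is convex. Indeed, by Lemma 1 the points $F_t^{-1}\big((1-s)F_t(z)+sF_t(w)\big)$, $0\le s\le1$, stay in the compact $K_T$-ball of radius $2K_T(z,w)$ about $z$.

### Step 2. Using the boundedness of $D$

Put $J(t)=\log|\det F'(t)|$. For $v\in\mathbb R^n$,
$$\partial_vJ(t)=\operatorname{Re}\operatorname{tr}F_t''(0)(v,\cdot),\tag{15}$$
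so $J$ is Lipschitz on $\mathbb R^n$.

Let $\delta$ be the Euclidean distance to $\partial D$. It is concave and bounded on $D$. Integrating along a segment gives $K_D(F(0),w)\le C-C'\log\delta(w)$. Since $T$ lies in a product of strips, $K_T(0,t)\ge c|t|$. Hence $\delta(F(t))$ decays exponentially in $|t|$.

Put $w=F(t)$. By (F1), $F'(t)$ maps the fixed set $\{\kappa_T(0;\cdot)<\frac12\}$ into $(D-w)\cap(w-D)$. The latter set has bounded diameter and lies in a slab of width $2\delta(w)$, so its volume is $O(\delta(w))$. Therefore, with new constants,
$$J(t)\le C-c|t|.$$

Fix a small $\beta\in(0,\frac12)$. For large $R$ and all $t\in Q_{\beta R}$, we then have $J(t)-J(t+Re/2)\ge cR/4$. Integrating in $t$ gives
$$\frac{cR}4\operatorname{vol}Q_{\beta R}\le\frac R2\int_{Q_R}|\partial_eJ|.$$
Since $\partial_eJ$ is bounded, there is $c_0>0$ such that
$$X=\{t:|\partial_eJ(t)|\ge c_0\}$$
has positive lower density in the cubes $Q_R$.

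### Step 3. A limit satisfying a differential equation

For $v\in\mathbb Q^n$ put
$$h_v(z)=F^{-1}\big(\tfrac12F(z+v)+\tfrac12F(z-v)\big)-z.$$
By Lemma 1, $K_T(z,z+h_v(z))\le2K_T(z,z+v)$. The right side depends only on $\operatorname{Im}z$. Translation invariance and compactness of closed balls show that $h_v$ satisfies the hypotheses of Lemma 5.

Enumerate $\mathbb Q^n=\{v_l\}$, and let $\{z_j\}$ be dense in $T$. By Lemma 5, the means of
$$\Psi(t)=\sum_{j,l}2^{-j-l}|\operatorname{Im}h_{v_l}(z_j+t)|^2$$
tend to $0$. So there are $t_\nu\in X$ with $\Psi(t_\nu)\to0$, and we may assume $F_{t_\nu}\to G$.

Pass to the limit in the identity
$$\tfrac12F_t(z+v)+\tfrac12F_t(z-v)=F_t\big(z+h_v(z+t)\big).$$
The holomorphic map $G^{-1}\big(\frac12G(z+v)+\frac12G(z-v)\big)-z$ takes real values at every $z_j$. It is therefore a constant $\tau(v)\in\mathbb R^n$. Taylor's formula gives
$$G'(z)^{-1}G''(z)(v,v)=\lim_{N\to\infty}2N^2\tau(v/N),$$
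which is real and independent of $z$. By continuity and polarization, there is a commutative bilinear product $*$ on $\mathbb R^n$, extended complex bilinearly, such that
$$G''(z)(v,w)=G'(z)(v*w).\tag{16}$$
Since $t_\nu\in X$, formula (15) shows that multiplication by $e$ has nonzero trace.

Differentiating (16) gives $G'''(z)(x,v,w)=G'(z)(x*(v*w))$. The left side is symmetric, so $*$ is associative. Repeated differentiation and the identity theorem now give
$$G(z)=\sum_{j\ge1}\frac{z^{*j}}{j!}.$$

### Step 4. An interval factor

The finite-dimensional commutative algebra $(\mathbb R^n,*)$ is a product of unital local algebras and a nilpotent algebra. To see this, apply the structure theorem for Artinian rings after adjoining a unit. Since multiplication by $e$ has nonzero trace, $e$ has a nonzero component in some unital local factor $A_1$. Write $\mathbb R^n=A_1\times A'$. Then
$$G(z_1,z')=(\exp z_1-1,\ G_1(z')).$$

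We claim that $A_1=\mathbb R$. If its maximal ideal is nonzero, it contains some $v\ne0$ with $v*v=0$. Then
$$G(z+sv)=G(z)+s\,(\exp z_1)*v\qquad(s\in\mathbb R).$$
Take $z=0$ and $z=i\theta\,1_{A_1}$ with small $\theta>0$. The convex domain $G(T)$ then contains real lines in the directions $v$ and $e^{i\theta}v$, and so contains a complex line. This is impossible, since it is biholomorphic to $T$. Thus $A_1$ is a field. It is not $\mathbb C$, because $G$ is injective on $A_1\subset T$. This proves the claim.

Now $D'=G(T)+(1,0)$ is invariant under $(w_1,w')\mapsto(sw_1,w')$ for $s>0$. If $(w_1,w')$ and $(\tilde w_1,\tilde w')$ lie in $D'$, then
$$D'\ni(1-s)(sw_1,w')+s(\tilde w_1/s,\tilde w')\longrightarrow(\tilde w_1,w')\qquad(s\downarrow0).$$
So the product of the two projections of $D'$ lies in $\overline{D'}$. This product is open, and hence equals $D'$.

The derivative of $G^{-1}$ is block diagonal, so $G^{-1}$ is a product map and $T$ is a product. We have proved that there are a linear functional $\chi$, a vector $a$ and an open interval $I$ with
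$$B=Ia+B',\qquad B'\subset\ker\chi,\qquad\chi(a)=1,\qquad\chi(e)\ne0.$$

### Step 5. Conclusion

As $e$ was arbitrary, the functionals $\chi$ of such splittings span $(\mathbb R^n)^*$. Choose a basis $\chi_1,\dots,\chi_n$ among them, with corresponding $a_j$ and $I_j$.

Let $l\ne j$. The face of $\overline B$ on which $\chi_l$ is maximal has dimension $n-1$, so $\chi_j$ is not constant on it. It therefore contains a point $x$ with $\chi_j(x)\in I_j$. Then $x+sa_j\in\overline B$ for small $|s|$, which forces $\chi_l(a_j)=0$.

Thus $(a_j)$ is the basis dual to $(\chi_j)$. In these coordinates, the $j$-th coordinate of any point of $B$ can be replaced by any value in $I_j$ without leaving $B$. Hence $B=I_1\times\dots\times I_n$. ∎

## References

Statement numbers for [W], [Z2] and [Z3] refer to the arXiv versions.

[F] S. Frankel, *Complex geometry of convex domains that cover varieties*, Acta Math. 163 (1989), 109–149.

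[IR] M. Islam, G. Rago, *Coarse higher medians, symmetric spaces, and convex projective geometry*, arXiv:2607.05036.

[K] B. Kleiner, *The local structure of length spaces with curvature bounded above*, Math. Z. 231 (1999), 409–456.

[PZ] P. Pflug, W. Zwonek, *Regularity of complex geodesics and (non)-Gromov hyperbolicity of convex tube domains*, Forum Math. 30 (2018); arXiv:1610.06010.

[W] S. Wenger, *The asymptotic rank of metric spaces*, Comment. Math. Helv. 86 (2011); arXiv:math/0701212.

[WZ] T. Wang, A. Zimmer, *Gromov hyperbolicity of intrinsic metrics from isoperimetric inequalities*, arXiv:2411.06579.

[Z1] A. Zimmer, *Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type*, Math. Ann. 365 (2016), 1425–1498.

[Z2] A. Zimmer, *Subelliptic estimates from Gromov hyperbolicity*, Adv. Math. 402 (2022); arXiv:1904.10861.

[Z3] A. Zimmer, *Kobayashi hyperbolic convex domains not biholomorphic to bounded convex domains*, arXiv:2006.07939.
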